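# Exact thresholds for backdoors in quantified Boolean formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan and Rychlicki proved that QBF is PSPACE-hard on disjunctions of four Horn, 2-CNF or affine formulas, and hence with a backdoor of size two. We determine the exact thresholds, assuming P ≠ PSPACE. Hardness starts at two disjuncts for Horn, three for 2-CNF and four for affine formulas, and all smaller cases are in P. In particular, QBF is PSPACE-complete with a one-variable Horn backdoor, but in P with a one-variable 2-CNF or affine backdoor. For Horn backdoors with bounded quantifier alternation, we strengthen W[1]-hardness to NP-hardness at constant parameter values. We also show that QBF is in P for primal feedback vertex number one and PSPACE-complete for feedback vertex number two.

## 1. Previous and new results

Let HORN, 2CNF and AFF denote the Horn formulas, the 2-CNF formulas and the linear systems over GF(2). Let 3HORN be HORN with at most three literals per clause. Let IMP ⊆ HORN ∩ 2CNF consist of conjunctions of unit clauses and implications x → y.

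A *backdoor* to a class 𝒞 is a set of variables such that every assignment to it reduces the matrix to a member of 𝒞. Following [1], we study backdoors through the following problem.

> Disj_k(𝒞): decide a sentence Q₁x₁ … Qₙxₙ (F₁ ∨ … ∨ F_k), where all F_j ∈ 𝒞.

There are two translations [1].

- A matrix φ with a backdoor of size s is equivalent to ⋁_τ (τ ∧ φ[τ]), where τ ranges over the 2^s backdoor assignments. For AFF, we take the restrictions φ[τ] to be given as linear systems.
- A disjunction of 2^s formulas F_τ is equivalent to ∃z₁…z_s ⋀_τ (z = τ → F_τ). The *selector variables* z form a backdoor.

Thus backdoor size s corresponds to 2^s disjuncts.

### Previous results

The case k = 1 is classically in P for all three classes: see [4] for 2CNF and [5] for HORN, and use Gaussian elimination for AFF. To our knowledge, the best results for larger k are those of [1]:

- Disj₄ is PSPACE-hard for all three classes, already with only equalities and unit clauses.
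- Parameterized by backdoor size plus quantifier alternation, evaluation is FPT for 2CNF and AFF, and W[1]-hard for 3HORN.

That paper leaves k = 2, 3 open. It explicitly asks about backdoors of size one to 2CNF and AFF, and whether the Horn problem with bounded alternation is in XP.

For graph parameters, QBF is PSPACE-complete at constant pathwidth [10]. Fichte et al. [3] proved tower-type lower bounds for the feedback vertex number and treedepth of the incidence graph, under the Exponential Time Hypothesis (ETH). They named the same two parameters of the primal graph as the main open cases. Feedback vertex number, treedepth and vertex integrity are listed as open again in [1].

### New results

**Theorem 1.** The complexity of Disj_k(𝒞) is as follows. Bold entries are new.

| 𝒞 | k = 1 | k = 2 | k = 3 | k ≥ 4 |
|---|---|---|---|---|
| HORN, 3HORN | P | **PSPACE-complete** | **PSPACE-complete** | PSPACE-complete |
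| 2CNF, IMP | P | **P** | **PSPACE-complete** | PSPACE-complete |
| AFF | P | **P** | **P** | PSPACE-complete |

In particular, QBF with a backdoor of size one is PSPACE-complete for 3HORN, and in P for 2CNF and AFF.

**Theorem 2.**

(a) An instance Φ of Disj₂(HORN) with q universal blocks can be decided in time |Φ|^{O(q+1)}. Parameterized by q, Disj₂(3HORN) is W[1]-hard. Under ETH it has no g(q)|Φ|^{o(q)} algorithm for any computable g.

(b) Fix k ≥ 3 and r ≥ 1. On prefixes with r + 2 blocks, the last existential, Disj_k(HORN) and Disj_k(3HORN) are Σ_r^p-complete for odd r and Π_r^p-complete for even r.

So evaluation is NP-complete with a two-variable 3HORN backdoor and prefix ∃∀∃. This answers the XP question negatively, unless P = NP.

The *primal graph* of a CNF joins variables that share a clause. The *incidence graph* joins each clause to its variables.

**Theorem 3.** Consider QBF with a CNF matrix.

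(a) The problem is in P if deleting one vertex makes the primal graph a forest. It is PSPACE-complete if two deletions are allowed.

(b) The problem is PSPACE-complete even if deleting five vertices from the incidence graph leaves a forest with at most 22 vertices per component. In particular, it is PSPACE-complete at constant incidence vertex integrity and treedepth.

## 2. Conventions

All problems considered are in PSPACE. Hardness for k disjuncts implies hardness for more, by repeating a disjunct. Quantified CNF is PSPACE-complete [6], and by negation so is quantified DNF.

We use the usual game between the existential player (he) and the universal player (she). The symbol ≡ means equivalence for all values of the free variables. A *term* is a conjunction of literals, and we allow the constant ⊥ as a literal.

Auxiliary variables are always fresh. Their quantifiers can therefore be moved out of conjunctions and disjunctions and appended to the prefix.

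A long Horn clause y₁ ∧ y₂ ∧ T → h is equivalent to ∃z[(y₁ ∧ y₂ → z) ∧ (z ∧ T → h)]. So HORN disjuncts can be converted to 3HORN by adding innermost existential variables. It therefore suffices to prove the Horn lower bounds for HORN.

## 3. Two Horn formulas are hard

We use the midpoint recursion of Savitch and of Stockmeyer and Meyer [6]. The new point is that two Horn disjuncts suffice if they exchange roles at each level.

Order Boolean vectors coordinatewise, and write **1** for the all-ones vector. If each coordinate of f: {0,1}^d → {0,1}^d is a monotone DNF, then f(u) ≤ v is a Horn formula.

**Lemma 4.** Given such an f, a vector c, a coordinate ρ, and integers N ≥ 2 and q ≥ 1 in unary, one can construct in polynomial time an instance of Disj₂(HORN) with prefix ∃(∀∃)^q that is true if and only if coordinate ρ of f^{N^q}(c) is 0.

*Proof.* Introduce d-bit vectors u⁰, v⁰. For each 1 ≤ t ≤ q, introduce d-bit vectors m^t_0, …, m^t_N and variables W^t = (w^t_1, …, w^t_N). Put u^t = m^t_0 and v^t = m^t_N. Define

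$$e_t=\bigwedge_j w^t_j,\qquad g_t=e_1\wedge\dots\wedge e_t,\qquad g_0=\top,$$

$$\Lambda_t=\bigwedge_{j=1}^N\Big[\Big(\bigwedge_{l\ne j}w^t_l\Big)\to\big(m^t_{j-1}\le u^{t-1}\ \wedge\ v^{t-1}\le m^t_j\big)\Big].$$

Start with A₀ = [f(u⁰) ≤ v⁰], B₀ = ⊤ and the empty prefix P₀. Set

$$A_t=B_{t-1}\wedge(g_{t-1}\to e_t),\qquad B_t=A_{t-1}\wedge(g_{t-1}\to\Lambda_t),$$

$$P_t=\exists m^t_1\dots m^t_{N-1}\ \forall W^t\ \exists u^{t-1}v^{t-1}\ P_{t-1}.$$

Guarding a Horn formula by a conjunction of variables gives a Horn formula. Hence A_t and B_t are Horn formulas of polynomial size. For truth values a and b, let

$$\Phi_t(u^t,v^t;a,b)=P_t\big[(A_t\wedge(g_t\to a))\vee(B_t\wedge(g_t\to b))\big].$$

Write R_t(u,v) for f^{N^t}(u) ≤ v. We claim that there is a relation J_t containing (**1**,**1**) such that

$$\Phi_t(u,v;a,b)\equiv(a\wedge R_t(u,v))\vee(b\wedge J_t(u,v)).\tag{1}$$

For t = 0, take J₀ = ⊤. For t ≥ 1, the matrix of Φ_t is equivalent to the matrix of Φ_{t−1} with parameters

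a′ = Λ_t ∧ (e_t → b) and b′ = e_t ∧ a.

Neither parameter contains a variable bound by P_{t−1}. Drop the superscript t, and write u′, v′ for u^{t−1}, v^{t−1}. By induction, Φ_t is equivalent to

$$\exists m_1\dots m_{N-1}\,\forall W\,\exists u'v'\,\big[(\Lambda_t\wedge(e_t\to b)\wedge R_{t-1}(u',v'))\vee(e_t\wedge a\wedge J_{t-1}(u',v'))\big].$$

Consider the subformula beginning with ∃u′v′.

- If W has at least two zeros, then Λ_t is vacuous. The subformula is true, by taking u′ = v′ = **1**.
- If W has exactly one zero, at position j, then Λ_t says m_{j−1} ≤ u′ and v′ ≤ m_j. By monotonicity, the subformula is equivalent to R_{t−1}(m_{j−1}, m_j).
- If W = **1**, the subformula is equivalent to a ∨ (b ∧ K), because J_{t−1} is nonempty. Here K = ∃u′v′(Λ_t ∧ R_{t−1}(u′,v′)), which holds when all m_j equal **1**.

Therefore

$$\Phi_t\equiv\exists m_1\dots m_{N-1}\Big[\bigwedge_jR_{t-1}(m_{j-1},m_j)\ \wedge\ (a\vee(b\wedge K))\Big].$$

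Distribute over the last disjunction. The part containing a is a ∧ R_t, by monotonicity. The part containing b defines J_t, and taking all m_j = **1** shows (**1**,**1**) ∈ J_t. This proves (1).

Output ∃u^q v^q Φ_q, with a replaced by the Horn formula (c ≤ u^q) ∧ ¬v^q_ρ and b replaced by ⊥. Both disjuncts are Horn, and (1) gives correctness. ∎

Now take a deterministic one-tape machine using space S. Write a configuration as a word of length S, attaching the state to the scanned symbol. Encode each letter by a vector with exactly one 1. This uses d = O(S) bits.

Each letter of the next configuration depends on at most three current letters. So there is a map f, given by monotone DNFs, that sends each encoded configuration to its encoded successor. We may assume that halting configurations repeat forever and that one fixed bit ρ signals rejection.

For a polynomial-space decider, apply Lemma 4 with N = 2 and q = d. This proves that **Disj₂(3HORN) is PSPACE-hard**.

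Next take a machine that searches exhaustively for a κ-clique in an n-vertex graph. It uses space n^{O(1)} and time n^{κ+O(1)}. Lemma 4 with N = n and q = κ + O(1) gives an instance of size n^{O(1)}. Clique is W[1]-hard, and under ETH it has no g(κ)n^{o(κ)} algorithm [9]. This proves the lower bounds in Theorem 2(a).

## 4. Horn formulas with bounded alternation

Call a formula *∃-Horn* if it has the form ∃Y H with H Horn. The models of such a formula are closed under coordinatewise AND. The next lemma is a variant of the standard collapsibility argument; see [8].

**Lemma 5.** If F₁, …, F_k are ∃-Horn, then ∀W ⋁_j F_j holds if and only if ⋁_j F_j holds for every assignment to W with at most k zeros.

*Proof.* Fix the other variables, and let w be a falsifying assignment with the fewest zeros. Suppose it has more than k zeros. Changing any one zero to 1 gives a satisfying assignment. Two of these assignments satisfy the same F_j, and their AND is w. This is a contradiction. ∎

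**The algorithm in Theorem 2(a).** Eliminate blocks from the inside, maintaining a disjunction A ∨ B of two ∃-Horn formulas. Existential blocks distribute over the disjunction.

For a universal block W, put M = ⋀_w (A(w) ∨ B(w)), where w ranges over the assignments with at most two zeros. These include **1**, so Lemma 5 gives

∀W(A ∨ B) ≡ (A(**1**) ∧ M) ∨ (B(**1**) ∧ M).

When A(**1**) holds, the conjunct A(w) ∨ B(w) is equivalent to

$$\exists w'\,\exists h\,\Big[A(w')\wedge(w\le w')\wedge\bigwedge_{j:\,w_j=0}(w'_j\to h)\wedge(h\to B(w))\Big].$$

Indeed, h = 0 forces w′ = w and yields A(w). The choice h = 1 permits w′ = **1** and yields B(w). The displayed formula is ∃-Horn after moving quantifiers outward. Thus A(**1**) ∧ M is equivalent to an ∃-Horn formula, and by symmetry so is B(**1**) ∧ M.

Each universal block multiplies the size by |Φ|^{O(1)}. Two Horn satisfiability tests finish the algorithm. ∎

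**Proof of Theorem 2(b).** For membership, expand the last universal block using Lemma 5, with fresh copies of the last existential block. For fixed k this has polynomial size. The copies merge into block r, leaving r blocks.

For hardness, start with a quantified CNF with r blocks, the last existential. This problem is complete for the stated class [7]. For each variable x, add a variable x′ to the last block, replace the positive occurrences of x by ¬x′, and then add the clause x ∨ x′. Truth is preserved.

Every clause now has the form C_j ∨ C′_j, where C_j and C′_j are Horn clauses. Introduce a universal variable w_j for each clause, and put h_j = ⋀_{l≠j} w_l. Then

$$\bigwedge_j(C_j\vee C'_j)\equiv\forall W\Big[\bigwedge_j(h_j\to C_j)\ \vee\ \bigwedge_j(h_j\to C'_j)\ \vee\ \bigwedge_jw_j\Big].$$

If W has no zero or at least two zeros, the bracket is true. If its only zero is at j, the bracket says C_j ∨ C′_j. Conversion to 3HORN adds the final existential block. ∎

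## 5. Three implicative formulas are hard

An IMP formula is a conjunction of inequalities s ≤ t between variables or constants. Its *size* is the number of inequalities.

We use the splitting idea of [1]. To *split D into h parts*, replace each inequality s ≤ t by a chain s ≤ y₁ ≤ … ≤ y_{h−1} ≤ t. Let D^j contain the j-th link of every chain, and let Y be the set of fresh variables. Then:

- **(S1)** D ≡ ∃Y(D¹ ∧ … ∧ D^h).
- **(S2)** For any values of the old variables, any h − 1 parts can be satisfied by choosing Y.

For (S2), give the variables before the missing link the value of s, and those after it the value of t.

The key step is that three disjuncts can absorb an additional term.

**Lemma 6.** Let T be a term over variables and their negations, and let D₁, D₂, D₃ ∈ IMP have total size σ. Then T ∨ D₁ ∨ D₂ ∨ D₃ is equivalent to a quantified disjunction of three IMP formulas of total size 2σ + |T| + O(1).

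*Proof.* Let w be fresh. Let T⁺ consist of w and the positive literals of T. Let T⁻ consist of ¬w and the negative literals of T. Then T ≡ ∀w(T⁺ ∨ T⁻).

Split each D_i into two parts, with Y the set of all new splitting variables. Put

A = D₁¹ ∧ D₂¹, B = D₁² ∧ D₃¹, C = D₂² ∧ D₃².

Consider

M = (A ∧ (u → T⁺)) ∨ (B ∧ (¬u → T⁻)) ∨ (C ∧ (u = z)).

Its three disjuncts are in IMP. Expanding u and z gives

∃z∀u M ≡ (A ∧ T⁺) ∨ (B ∧ T⁻) ∨ (A ∧ B) ∨ (A ∧ C) ∨ (B ∧ C).

By (S1) and (S2), applying ∃Y gives T⁺ ∨ T⁻ ∨ D₁ ∨ D₂ ∨ D₃. So ∀w∃Y∃z∀u M is the required formula. ∎

**Lemma 7.** A disjunction D₀ ∨ D₁ ∨ D₂ ∨ D₃ of IMP formulas of total size σ is equivalent to a quantified disjunction of three IMP formulas of total size O(σ + 1), computable in polynomial time.

*Proof.* We distribute parts among three conjunctions E₁, E₂, E₃. Split D₀ into three parts using variables Y₀, and give one part to each E_j. For i = 1, 2, 3, split D_i into two parts using variables Y_i, and give one part to each E_j with j ≠ i.

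Let p, r, s range over {0,1,2,3}, each encoded by two bits. Call s *legal* if

s ≠ 0, s ≠ p, and (p ≠ 0 or s = r).

We claim that D₀ ∨ D₁ ∨ D₂ ∨ D₃ is equivalent to

$$\exists p\,\exists Y_0\,\forall r\,\exists Y_1Y_2Y_3\,\forall s\ \Big[\text{“}s\text{ is not legal”}\vee\bigvee_{j=1}^3\big((s=j)\wedge E_j\big)\Big].\tag{2}$$

The existential player must satisfy E_s for every legal s.

Suppose he chooses p ≠ 0. He must then satisfy the two E_j with j ≠ p simultaneously. Together they contain all parts of D_p and omit a part of every other D_i. By (S1) and (S2), he can win exactly when D_p holds.

Suppose he chooses p = 0. For every r ≠ 0 he must then satisfy E_r. Since Y₀ precedes r, it must satisfy all three parts of D₀. Once r is known, (S2) lets him satisfy the rest of E_r. So he can win exactly when D₀ holds. This proves the claim.

The condition “s is not legal” depends on six bits, so it is a disjunction of at most 64 terms. Absorb these one at a time using Lemma 6. ∎

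Start with a quantified DNF with m terms; each term is an IMP formula. In one round, form as many disjoint groups of four disjuncts as possible, and apply Lemma 7 to each group.

While at least four disjuncts remain, a round reduces their number to at most 6/7 of its value. It multiplies the total size plus the number of disjuncts by at most a constant. After O(log m) rounds, at most three disjuncts remain and the size is polynomial. Hence **Disj₃(IMP) is PSPACE-hard**.

## 6. Two 2-CNF formulas are tractable

We first solve disjunctions whose 2-CNF parts form a chain under implication. We then reduce two arbitrary 2-CNFs to such a chain of constant length.

Let L be a 2-CNF and x a variable. Write

L ≡ L° ∧ (¬x → P₀) ∧ (x → P₁),

where L° is a 2-CNF, P₀ and P₁ are terms, and none of the three contains x. Then ∃x L ≡ L° ∧ (P₀ ∨ P₁) is a 2-CNF by distributivity, and

$$L[x=c]\equiv(\exists x\,L)\wedge P_c.\tag{3}$$

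We always remove duplicate clauses and literals. Thus 2-CNFs have size O(n²) and terms have size O(n).

**Lemma 8.** Any formula obtained from a 2-CNF L by successively fixing or quantifying the variables of a set Y is equivalent to (∃Y L) ∧ T, for a term T computable in polynomial time.

*Proof.* Use induction on |Y|. By (3), fixing x in a formula L ∧ T gives (∃x L) ∧ T′ for a term T′. Universal quantification is the conjunction of two such restrictions. Existential quantification gives (∃x L) ∧ T if x does not occur in T, and one of the two restrictions otherwise. ∎

### 6.1 Chains

**Proposition 9.** Let L₁, …, L_k be 2-CNFs with L_k ⊨ … ⊨ L₁, and let T₁, …, T_k be terms. For any quantifier prefix Q, the sentence Q ⋁_j (L_j ∧ T_j) can be decided in time g(k) times a fixed polynomial in the input size, where g is computable.

The case L₁ = … = L_k corresponds to the clause-covering backdoors shown to be FPT in [2].

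*Proof.* We eliminate variables from the inside. For each *level* λ ∈ {1,…,k} we maintain:

- a 2-CNF L_λ;
- an index set I_λ, disjoint from those of the other levels, with a term T_s for each s ∈ I_λ;
- an antichain 𝓕_λ of nonempty subsets of I_λ.

For S ∈ 𝓕_λ, put T_S = ⋀_{s∈S} T_s and D_S = L_λ ∧ T_S. The current matrix is the disjunction of all D_S. Initially each level has one index and one singleton set.

To eliminate x, replace every L_λ by L′_λ = ∃x L_λ. This preserves the chain. Let P_{λ,0} and P_{λ,1} be the terms given by (3). Write T° for T with the literals x and ¬x deleted.

*Existential x.* Discard each S for which T_S contains both x and ¬x. For s ∈ I_λ, replace T_s by T_s° ∧ P_{λ,1} if it contains the literal x. Otherwise, replace it by T_s° ∧ P_{λ,0} if it contains ¬x. By (3), each remaining S now represents ∃x D_S.

*Universal x.* The new matrix is the disjunction of D_S[0] ∧ D_R[1] over all ordered pairs (S,R), where the brackets give the value of x. Call a member S of 𝓕_λ *hit* if x or ¬x occurs in T_S.

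First consider pairs on the same level λ. Such a pair is false if T_S contains the literal x or T_R contains ¬x. Otherwise it is equivalent to

$$L'_\lambda\wedge\bigwedge_{s\in S\cup R}\big(T_s^\circ\wedge P_{\lambda,0}\wedge P_{\lambda,1}\big).$$

Accordingly, replace each T_s by T_s° ∧ P_{λ,0} ∧ P_{λ,1}. Replace 𝓕_λ by the inclusion-minimal unions S ∪ R arising from the surviving pairs.

Next consider a pair D_S[c] ∧ D_R[1−c] of old disjuncts, with S on level λ and R on a level μ > λ.

- If S is not hit, the pair implies T_S. It also implies L_μ[1−c], and hence L_λ[1−c]. So it implies D_S[0] ∧ D_S[1], and we may omit it.
- If S is hit, the pair is equivalent to L′_μ ∧ T for a term T, by (3) and L′_μ ⊨ L′_λ. Add a fresh index s to I_μ with T_s = T, and add {s} to 𝓕_μ.

These updates preserve equivalence. It remains to bound the index sets.

*Each set is hit at most once.* Suppose S ∈ 𝓕_λ is hit. A union of two old members can be contained in S only if both members equal S, since 𝓕_λ is an antichain. But the pair (S,S) does not survive. So after this step, S contains no member of 𝓕_λ. This remains true, because in each later step every new member either contains an old member or is a fresh singleton.

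Now argue by induction on the level. The set I₁ always has size N₁ = 1. Suppose |I_λ| ≤ N_λ throughout the run, for every λ < μ. Indices are never removed, so these levels have at most h = Σ_{λ<μ} 2^{N_λ} hits in total. Thus I_μ grows in at most h steps, and each such step increases its size from t to at most t + 2h·2^t. This gives a computable bound N_μ depending only on μ.

Each elimination therefore takes g(k)·n^{O(1)} time. When no variables remain, evaluate the matrix. ∎

### 6.2 Reduction to a chain

Let Φ = Q₁x₁…Qₙxₙ(A ∨ B), with A, B ∈ 2CNF. Write Q for the prefix, and Q_{>i} for its part after x_i.

If QA or QB is true, accept. Otherwise, if A or B is unsatisfiable, reject. These tests take polynomial time. From now on, **A and B are satisfiable, and QA and QB are false**.

A *position* α of length i is an assignment to x₁, …, x_i. It *wins for* F if Q_{>i}F[α] is true. It is *open* if it wins for A ∨ B but for neither A nor B. At an open position, both A[α] and B[α] are satisfiable.

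We will show that a winning play can first leave the open positions at only eight variables, all computable in advance. This needs two more notions.

A *threat to F at α* is a set S of unassigned universal variables such that Q_{>i}F[α] is false even when all universal variables outside S are made existential.

A formula *forces* y if it implies y or implies ¬y. A position α forces an unassigned variable y *in F* if F[α] forces y. Forcing persists until y is assigned. If y is universal and forced, then {y} is a threat.

**(T1)** *At an open position, every threat to A intersects every threat to B.*

Otherwise the universal player could run the two falsifying strategies simultaneously.

**(T2)** *Every false quantified 2-CNF has a threat of size at most two.*

This also follows from [4]; here is a direct proof. Suppose a minimal threat S contains distinct variables u₁, u₂, u₃. The existential player wins each of the three games with universal set S ∖ {u_j}. In the game with universal set S, he simulates these three winning strategies. He passes each universal move to the simulations in which that variable is universal, and takes the majority for his own moves. The actual play is then the coordinatewise majority of three models. Models of a 2-CNF are closed under majority, so he wins, a contradiction.

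Put F^{>i} = ∃x₁…x_i F. Let a be the least i for which Q_{>i}A^{>i} is true. Our assumptions give 1 ≤ a ≤ n. The sentence stays true for all i ≥ a, since making its first variable existential and moving it innermost preserves truth.

Choose a threat S_A of size at most two for the false sentence Q_{>a−1}A^{>a−1}. Define b and S_B in the same way for B. All of these can be found in polynomial time.

**(T3)** *S_A is a threat to A at every position of length less than a.*

This holds because A implies A^{>a−1}.

**(T4)** *Every open position α of length i ≥ a forces a universal variable in A.*

Let T be the set of all literals implied by A[α]. It is consistent, and Lemma 8 gives A[α] ≡ A^{>i} ∧ T. Suppose T contains only existential literals. Simulate a winning strategy for A^{>i}, but overwrite its outputs according to T. If T falsifies one literal of a clause of A^{>i}, then the other literal belongs to T. So all clauses remain satisfied. Hence α wins for A, a contradiction.

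The analogues of (T3) and (T4) hold for B.

**(T5)** *Let γ extend β by x_j = c. If A[γ] is satisfiable and γ forces y in A, but β does not, then A[x_j = c] forces y.*

Say A[γ] implies y. If the conclusion fails, A has a model with x_j = c and y = 0. It also has a model extending β with y = 0, and a model extending γ. The majority of these three models extends γ and has y = 0, a contradiction.

Let m = max(a,b). For c ∈ {0,1}, let U_c be the set of universal variables after x_m that are forced by A[x_m = c]. Define

$$Z=\{x_a,x_b\}\cup S_A\cup S_B\cup\bigcup_{c:\,|U_c|=1}U_c.$$

Then |Z| ≤ 8, and Z is computable in polynomial time.

**Lemma 10.** Let α have length i − 1, and suppose that α and all its prefixes are open. If an extension α′ of length i wins for A or for B, then x_i ∈ Z.

*Proof.* Let α′ win for F ∈ {A,B}, and let t ∈ {a,b} be the corresponding index. By (T3), i ≥ t. If i = t, we are done. Otherwise, by (T4), α forces a universal variable y in F. Since α′ wins for F, we must have y = x_i. We may assume y ∉ S_A ∪ S_B.

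Suppose an open position γ forces y in A. By (T1), every threat to B at γ contains y. Since y ∉ S_B, (T3) gives |γ| ≥ b. By (T4), γ forces a universal variable in B, and every such variable must be y. The same argument applies with A and B exchanged. Consequently:

> (∗) If an open position forces y in either formula, then it has length at least m, it forces y in both, and it forces no other universal variable in either.

Let γ be the shortest prefix of α that forces y in either formula, and let j be its length. By (∗), j ≥ m ≥ 1. Let γ extend β by x_j = c. By (T5), A[x_j = c] forces y.

Suppose j > m. By (T4), β forces a universal variable u in A, and u ≠ y by the choice of γ. By (∗), γ does not force u. Since forcing persists until assignment, u = x_j. Thus A implies a non-tautological clause on the two universal variables x_j and y. The formula A^{>j−1} implies the same clause, so Q_{>j−1}A^{>j−1} is false. This contradicts j − 1 ≥ a.

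Hence j = m and y ∈ U_c. The position γ forces every variable of U_c in A. By (∗), U_c = {y}, so y ∈ Z. ∎

For each x_i ∈ Z, put

L_i = (∃x_i…xₙ A) ∧ (∃x_i…xₙ B).

Then L_{i′} implies L_i whenever i′ > i. Define

$$\Psi=Q\ \bigvee_{x_i\in Z}\ \bigvee_{F\in\{A,B\}}\ \bigvee_{c\in\{0,1\}}\big(L_i\wedge(x_i=c)\wedge Q_{>i}F[x_i=c]\big).$$

By Lemma 8, each of the at most 32 disjuncts is equivalent to L_i conjoined with a term computable in polynomial time. Proposition 9, with repeated levels, therefore decides Ψ in polynomial time. It remains to show that Φ and Ψ have the same truth value.

Suppose the existential player follows a winning strategy for Φ. In any play, the empty position is open and the final position is not. Let the first non-open position have length i. It wins for A or B, and Lemma 10 gives x_i ∈ Z. Its predecessor is open, so it satisfies L_i. Thus the play satisfies a disjunct of Ψ.

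Conversely, suppose he follows a winning strategy for Ψ. Every resulting play reaches a position that wins for A or B. At the first such position, he switches to a winning strategy for that formula. This wins Φ.

Hence **Disj₂(2CNF) is in P**. ∎

## 7. Three affine systems are tractable

We eliminate variables from the inside, maintaining at most three linear systems. An existential variable is projected out of each system separately.

For a universal variable x, the systems not containing x are left unchanged. Gaussian elimination writes each of the other p ≤ 3 systems as F_j ∧ (x = a_j), where neither the system F_j nor the affine form a_j contains x. Then

$$\forall x\bigvee_{j=1}^p\big(F_j\wedge(x=a_j)\big)\equiv\bigvee_{j<l}\big(F_j\wedge F_l\wedge(a_j\oplus a_l=1)\big).$$

Since p(p−1)/2 ≤ p for p ≤ 3, the number of systems does not increase. Row reduction keeps each system at no more than n + 1 equations. Hence **Disj₃(AFF) is in P**.

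Together with the known cases, this completes the proof of Theorem 1. ∎

## 8. Graph parameters

### Proof of Theorem 3(a)

If deleting one variable makes the primal graph a forest, then every clause contains at most two other variables. That variable is a backdoor to 2CNF, so Theorem 1 applies.

For hardness we use the six-to-four “squishing” step of [1]. What we add is the observation that it preserves acyclicity.

Let each disjunct be a conjunction of equalities between variables or constants. Associate with the whole disjunction a multigraph that has one edge for each occurrence of an equality between two variables.

Label six disjuncts D_{ij}, for 1 ≤ i < j ≤ 4. For each equality s = t of D_{ij}, introduce a fresh variable y. Put s = y into a conjunction E_i, and y = t into E_j. With Y the set of fresh variables, ∃Y(E_i ∧ E_j) ≡ D_{ij}. Hence

$$\bigvee_{i<j}D_{ij}\equiv\exists Y\,\exists z_1\dots z_4\,\forall w\ \bigvee_{i=1}^4\big(E_i\wedge(z_i=w)\big),$$

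because the part after ∃Y says that at least two of the E_i hold. This step only subdivides edges, adds pendant or isolated vertices, and adds a disjoint star. So it preserves acyclicity.

Start with a quantified DNF with m terms, whose multigraph has no edges. In each round, apply the step to as many disjoint groups of six as possible. At the end, pad with the false disjunct 0 = 1 as needed to reach six or four disjuncts. As in Section 5, O(log m) rounds give four disjuncts of polynomial total size.

Finally, convert to CNF using two selector variables. Deleting the selectors from the primal graph leaves a forest. ∎

### Proof of Theorem 3(b)

We use splitting as in Section 5, now also allowing literals as endpoints of inequalities. Given conjunctions of inequalities D₁, …, D_m, split each D_j into two parts using variables Y_j. Define Lad(p₁,…,p_m; D₁,…,D_m) to have prefix

∃q₁…q_m ∃Y₁∀u₁ … ∃Y_m∀u_m ∃s

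and matrix

$$\Big(\bigvee_jq_j\Big)\wedge\Big(s\to\bigwedge_j\big(D_j^1\wedge(p_j\to u_j)\big)\Big)\wedge\Big(\neg s\to\bigwedge_j\big(D_j^2\wedge(q_j\to\neg u_j)\big)\Big).$$

*Claim.* Suppose some p_j is true. Then Lad holds if and only if exactly one p_i is true and D₁, …, D_i all hold.

If p_i and q_j are true with i ≠ j, the universal player wins by setting u_i = 0 and u_j = 1. So the existential player can win only if p and q select the same single index i.

In that case u_i determines which value of s he must use. He chooses Y₁, …, Y_i before seeing u_i, so he must satisfy both parts of D₁, …, D_i. He chooses the later Y_j after seeing u_i, and needs only one part of each. The claim follows from (S1) and (S2).

Now start with a quantified DNF Q(T₁ ∨ … ∨ T_m) in which each variable occurs at most three times. This restriction is PSPACE-hard. To see this, take a quantified CNF and replace the occurrences of each variable x by innermost existential copies. Tie the copies to x by a cycle of implications, and negate the sentence.

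For every literal ℓ of every T_j, introduce a variable o_{j,ℓ}. Put

O_j = ⋀_{ℓ∈T_j} (1 ≤ o_{j,ℓ}) and R_j = ⋀_{ℓ∈T_j} (o_{j,ℓ} ≤ ℓ).

Replace the DNF by

$$\exists p\,\exists o\,\Big[\Big(\bigvee_jp_j\Big)\wedge\mathrm{Lad}(p_1,\dots,p_m;O_1,\dots,O_m)\wedge\mathrm{Lad}(p_m,\dots,p_1;R_m,\dots,R_1)\Big].$$

By the claim, this says that for some i and o, the formulas O₁, …, O_i and R_i, …, R_m all hold. That implies T_i. Conversely, suppose T_i holds. Then setting o_{j,ℓ} = 1 exactly for j ≤ i satisfies these formulas. So the replacement is equivalent to the DNF.

Move the quantifiers outward and distribute the guards s and ¬s to obtain a CNF. From its incidence graph, delete the two copies of s, the clause ⋁p_j and the two copies of the clause ⋁q_j. The remaining components are of two kinds:

- for each j, a path on nine vertices, whose variables are q_j, u_j, p_j and the corresponding u and q of the second copy of Lad;
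- for each original variable, that variable with one pendant path of seven vertices per occurrence.

Each component is a tree with at most 22 vertices. ∎

## 9. Limitations

The constant in the algorithm for Disj₂(2CNF), inherited from Proposition 9, is enormous, and we have not tried to optimize it. Theorem 3(b) uses three long clauses, so it does not settle treedepth or vertex integrity of the *primal* graph.

## References

1. L. Eriksson, V. Lagerkvist, S. Ordyniak, G. Osipov, F. Panolan, M. Rychlicki. Backdoors for quantified Boolean formulas. arXiv:2604.15927, 2026.
2. L. Eriksson, V. Lagerkvist, S. Ordyniak, G. Osipov, F. Panolan, M. Rychlicki. Clausal deletion backdoors for QBF: a parameterized complexity approach. KR 2026; arXiv:2605.12073.
3. J. K. Fichte, R. Ganian, M. Hecher, F. Slivovsky, S. Ordyniak. Structure-aware lower bounds and broadening the horizon of tractability for QBF. LICS 2023; arXiv:2304.13896.
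4. B. Aspvall, M. F. Plass, R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Information Processing Letters* 8, 1979.
5. H. Kleine Büning, M. Karpinski, A. Flögel. Resolution for quantified Boolean formulas. *Information and Computation* 117, 1995.
6. L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. STOC 1973.
7. C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science* 3, 1976.
8. H. Chen. The complexity of quantified constraint satisfaction: collapsibility, sink algebras, and the three-element case. *SIAM Journal on Computing* 37, 2008.
9. J. Chen, X. Huang, I. A. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences* 72, 2006.
10. A. Atserias, S. Oliva. Bounded-width QBF is PSPACE-complete. *Journal of Computer and System Sciences* 80, 2014.
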